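\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,lmodern,mathrsfs,parskip,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\0}{\mathbf{o}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\deff}{\delta_{\mathrm{eff}}}

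\title{A sharp criterion for the existence of subcritical percolation phases in weight-dependent random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for a weight-dependent random connection model in dimension $d\geq2$ to have a subcritical percolation phase. In fact, we determine the critical intensity $\lambda_c$ up to a constant factor by a deterministic integral inequality. The result covers every kernel when the profile decays like a power, and every profile under a growth bound satisfied by the standard scale-free kernels.

For a profile of order $r^{-\delta}$ and a kernel that factorises, we solve the inequality and find that $1/\lambda_c$ is comparable to the best constant in a weighted Hardy inequality in $L^{1+1/\delta}$. For example, the soft Boolean model with arbitrary weights $W$ has a subcritical phase if and only if $\E W^{1+1/\delta}<\infty$. We also classify the age-dependent random connection model for all profiles, which settles the boundary case $\gamma=\delta/(\delta+1)$. The main tool is an interpolation that removes the vertices in order of increasing weight and replaces them by independent edges.

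\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35}
\end{abstract}

\section{Introduction}
In a weight-dependent random connection model~\cite{GHMM}, the points of a Poisson process of intensity $\lambda$ in $\R^d$ receive independent weights. Each pair of points is then joined with a probability that increases with the two weights and decreases with the distance. The class contains the Boolean model and its soft version~\cite{GGM}, scale-free percolation~\cite{DHH,DW} and the age-dependent random connection model~\cite{GGLM}. Let $\lambda_c$ be the intensity above which there is an infinite component. For $d\geq2$ it is finite unless the graph has no edges. It may however vanish, because vertices of large weight can hold an infinite component together at every intensity. Such a model has no subcritical phase and is called \emph{robust}. We address the problem of deciding from the connection probabilities whether $\lambda_c>0$.

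For inhomogeneous random graphs without geometry, Bollob\'as, Janson and Riordan~\cite{BJR} showed that the threshold is the inverse $L^2$-norm of the operator that counts expected neighbours. In space, boundedness of this operator is still sufficient for $\lambda_c>0$, but clustering makes it far from necessary. In the Boolean model it requires a second moment of the volumes of the balls, whereas Gou\'er\'e~\cite{Gou} proved that a first moment is enough.

Two approaches reach beyond the operator bound for models with long-range edges. Jahnel and L\"uchtrath~\cite{JL} extended Gou\'er\'e's multi-scale argument to the annulus-crossing intensity $\widehat\lambda_c\leq\lambda_c$ of a general model. They proved that $\widehat\lambda_c>0$ if the effective decay exponent $\deff$ of~\cite{GLMo} exceeds $2$, and that $\widehat\lambda_c=0$ if $\deff<2$. It is now known that $\widehat\lambda_c>0$ exactly when long edges are rare~\cite{Jac,JJL}. As pointed out in~\cite{JL}, this does not decide the problem for $\lambda_c$, since the regime $\deff<2$ contains both robust and non-robust models. The other approach is the path decomposition of Gracar, L\"uchtrath and M\"orters~\cite{GLM}. For three kernels with Pareto weights of exponent $1/\gamma$, and profiles that vary regularly with index $-\delta$, they obtained $\lambda_c>0$ for $\gamma<\delta/(\delta+1)$ and $\lambda_c=0$ for $\gamma>\delta/(\delta+1)$. They left the boundary case open. The same two regimes were recently established for spatial preferential attachment~\cite{GM}. These results compare power-law exponents, and we know of no exact criterion for a general kernel or, with long-range edges, for a general weight distribution.

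We prove such a criterion. We define a deterministic threshold $\lambda_*$ through a first-moment recursion that is capped at one in every step, and show that
\[
\lambda_*\leq\lambda_c\leq C\lambda_*.
\]
The lower bound is an abstract form of the argument in~\cite{GLM}. The main contribution is the upper bound, which says that the capped recursion loses only a constant factor in the intensity, although it may run through arbitrarily many scales of weights and distances. To prove it, we delete the vertices continuously, beginning with the smallest weights, and compensate by adding independent edges between the remaining ones. We show that connection probabilities do not increase along the way, and we stop at a graph that contains a homogeneous model of large degree.

Comparing two derivatives along an interpolation is an idea of Aizenman and Grimmett~\cite{AG}, used for sites against bonds in~\cite{CS}. Exchanging one source of randomness for independent edges, scale by scale, appears in~\cite{DGRSY} for the Gaussian free field. What is needed here is a comparison whose constant does not deteriorate at vertices of large weight. Ours depends only on the expected number of neighbours of even larger weight.

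\subsection{Framework}
Let $\cX$ be a Poisson process of intensity $\lambda$ on $\bS=\R^d\times(0,1)$. As in~\cite{JL}, a vertex $\x=(x,u_x)$ has \emph{location} $x$ and \emph{mark} $u_x$. Small marks stand for large weights, and we call $\x$ \emph{stronger} than $\y$, and $\y$ \emph{weaker} than $\x$, if $u_x<u_y$. A \emph{connection function} is a symmetric measurable map $\psi:\bS^2\to[0,1]$. It is \emph{monotone} if it has the form $\psi(\x,\y)=\psi(u_x,u_y,|x-y|^d)$ and is non-increasing in all three arguments.

Throughout, $\varphi$ is a monotone connection function with $\int_0^\infty\varphi(t,t,r)\,\d r<\infty$ for all $t$. If the latter fails, there are vertices of infinite degree at every intensity. Given $\cX$, the graph $\G^\lambda$ contains each edge $\{\x,\y\}$ independently with probability $\varphi(\x,\y)$. We set
\[
\lambda_c=\inf\{\lambda>0:\P(\G^\lambda\text{ has an infinite component})>0\}.
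\]
Deterministic points added to the graph are connected by the same rule. By Mecke's equation~\cite{LP}, an infinite component exists with positive probability if and only if a vertex added at the origin $o$, with a uniform mark, has positive probability to lie in one. For $T\subset\bS$, we write $\x\leftrightarrow T$ if the component of $\x$ meets $\cX\cap T$. The open ball of radius $R$ around $o$ is $\B(R)$, and $\omega_d$ is the volume of $\B(1)$.

Most models in the literature have the form
\begin{equation}\label{eq:form}
\varphi(s,t,r)=\rho\big(g(s,t)\,r\big),
\end{equation}
with a non-increasing integrable \emph{profile} $\rho$ and a symmetric non-decreasing \emph{kernel} $g:(0,1)^2\to(0,\infty)$. For the upper bound on $\lambda_c$ we need \emph{one} of the following two assumptions.
\begin{itemize}
\item[(G)] \emph{Growth bound.} There are $\gamma\in[0,1)$ and $L\geq1$ such that
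\[
\varphi\big(s,u,L(t/s)^\gamma r\big)\leq\varphi(t,u,r)\qquad\text{for all }s\leq t\leq u\text{ and }r>0.
\]
\item[(P)] \emph{Polynomial profile.} The function $\varphi$ has the form~\eqref{eq:form}, and there are $\delta>1$ and $L\geq1$ such that
\[
L^{-1}(1\wedge r^{-\delta})\leq\rho(r)\leq L(1\wedge r^{-\delta})\qquad\text{for all }r>0.
\]
\end{itemize}
Assumption (P) does not restrict the kernel. Assumption (G) holds with $L=1$, whatever the profile, for the \emph{interpolation kernel} $g(s,t)=(s\wedge t)^\gamma(s\vee t)^{\gamma'}$ with $\gamma\in[0,1)$ and $\gamma'\geq0$. It therefore covers every model in~\cite[Table~1]{JL}.

\subsection{Main results}
For a connection function $\psi$, define
\[
(\psi\star\psi)(\x,\y)=\int_{\{u_z>u_x\vee u_y\}}\psi(\x,\z)\psi(\z,\y)\,\d\z
\qquad\text{and}\qquad
D(\psi)=\sup_{\y\in\bS}\int_{\{u_x<u_y\}}\psi(\x,\y)\,\d\x .
\]
In the graph built from $\psi$, the expected number of common neighbours of $\x$ and $\y$ that are weaker than both is $\lambda\,\psi\star\psi$. The expected number of stronger neighbours of a vertex is at most $\lambda D(\psi)$. We call $\psi$ a \emph{$\lambda$-barrier} if
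\begin{equation}\label{eq:barrier}
\psi\geq1\wedge(\varphi+\lambda\,\psi\star\psi),
\end{equation}
and we put, with $\sup\emptyset=0$,
\[
\lambda_*=\sup\{\lambda>0:\text{some $\lambda$-barrier $\psi$ satisfies }\lambda D(\psi)<1\}.
\]
A barrier remains a barrier when $\lambda$ is decreased. Hence $\lambda_*>0$ if and only if $D(\psi)<\infty$ for some $\lambda>0$ and some $\lambda$-barrier $\psi$.

\begin{theorem}[The critical intensity]\label{thm:main}\
\begin{enumerate}[(i)]
\item In every dimension, $\lambda_c\geq\lambda_*$.
\item If $d\geq2$ and (G) or (P) holds, then $\lambda_c\leq C\lambda_*$. The constant $C$ depends only on $(d,\gamma,L)$ under (G), and only on $(d,\delta,L)$ under (P).
\end{enumerate}
In the situation of (ii), a subcritical phase therefore exists if and only if, for some $\lambda>0$, inequality~\eqref{eq:barrier} has a solution with $D(\psi)<\infty$.
\end{theorem}

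\begin{remark}\label{rem:main}\
\begin{enumerate}[(a)]
\item There is no need to guess a barrier. The smallest one is the increasing limit $\psi^\lambda$ of
\begin{equation}\label{eq:iteration}
\psi_0=0,\qquad\psi_{n+1}=1\wedge(\varphi+\lambda\,\psi_n\star\psi_n).
\end{equation}
All these functions are monotone, because a convolution of non-negative, radially non-increasing functions is radially non-increasing.
\item Part (ii) fails for $d=1$, where Gilbert's disc model has $\lambda_*<\lambda_c=\infty$. See~\cite{GLMo,GL} for one-dimensional models.
\item The framework of~\cite{JL} also admits edges that depend on surrounding vertices, and functions $\varphi$ that are not monotone in the marks. We do not treat these.
\end{enumerate}
\end{remark}

Under (P), the space variable can be removed from the criterion. For $\beta>0$ and $s\leq t$, let $\kappa^\beta(s,t)$ be the increasing limit of the recursion
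\begin{equation}\label{eq:kappa}
\kappa_0=0,\qquad
\kappa_{n+1}(s,t)^\delta=g(s,t)^{-\delta}+\beta\int_t^1\kappa_n(s,u)^\delta\,\kappa_n(t,u)\,\d u,
\end{equation}
and let $\beta_*=\sup\{\beta>0:\beta\sup_t\int_0^t\kappa^\beta(s,t)\,\d s<1\}$. We use the conjugate exponents
\[
p=1+1/\delta\in(1,2)\qquad\text{and}\qquad q=1+\delta\in(2,\infty).
\]
We write $X\asymp Y$ if $C^{-1}Y\leq X\leq CY$ with $C$ depending only on $(d,\delta,L)$, and we set $1/\infty=0$.

\begin{theorem}[Polynomial profiles]\label{thm:poly}
Let $d\geq2$ and assume (P).
\begin{enumerate}[(i)]
\item For every kernel, $\lambda_c\asymp\beta_*$.
\item If $1/g(s,t)=a(s\wedge t)\,b(s\vee t)$ with non-increasing $a,b:(0,1)\to(0,\infty)$, then
\[
\lambda_c\asymp\frac1M,\qquad\text{where}\qquad
M=\sup_{0<t<1}\Big(\int_0^ta(s)^p\,\d s\Big)^{1/p}\Big(\int_t^1b(s)^q\,\d s\Big)^{1/q}.
\]
In particular, $\lambda_c>0$ if and only if $M<\infty$.
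\end{enumerate}
\end{theorem}

By Muckenhoupt's theorem~\cite{Muc}, $M$ is comparable to the norm on $L^p(0,1)$ of the Hardy operator $f\mapsto a(s)\int_s^1b(t)f(t)\,\d t$. This is one triangular half of the operator in~\cite{BJR}. For such kernels, the effect of the geometry is thus to measure this half in $L^{1+1/\delta}$ instead of $L^2$.

Without (G) and (P), the threshold $\lambda_*$ still has a probabilistic meaning, but it need not be comparable to $\lambda_c$. Let $\sigma(\lambda)$ be the supremum over $t$ of the probability that the component of an added vertex $(o,t)$ contains a stronger vertex.

\begin{proposition}\label{prop:general}
Let $d\geq1$.
\begin{enumerate}[(i)]
\item For every $\varphi$, we have $\sigma(\lambda)\leq\lambda/\lambda_*$ if $\lambda<\lambda_*$, and $\sigma(\lambda)\geq1-\exp(-\frac14\sqrt{\lambda/\lambda_*})$ if $\lambda>16\lambda_*$. Thus $\lambda_*=0$ if and only if $\sigma(\lambda)=1$ for all $\lambda>0$.
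\item There is a model of the form~\eqref{eq:form}, with $\rho=\1_{[0,1]}$ and finite mean degree, for which $\lambda_*=0<\lambda_c$.
\end{enumerate}
\end{proposition}

All three results are proved in Section~\ref{sec:proofs}.

\subsection{Examples}
Let $d\geq2$. Except in the last example we assume (P), so that only $M$ has to be evaluated. Table~\ref{tab} lists the results. For a random variable $W>0$, let $w$ be a non-increasing function on $(0,1)$ that maps the uniform distribution to the law of $W$. Evaluating the expression for $M$ at $t/2$ gives the general bound
\begin{equation}\label{eq:Mlower}
M\geq\tfrac12\sup_t\,t\,a(t)b(t).
\end{equation}

\begin{table}[ht]
\centering
\caption{Models with a polynomial profile in dimension $d\geq2$. Here $\gamma_c=\delta/(\delta+1)$.}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\textbf{Model} & $1/g(s,t)$ for $s\leq t$ & \textbf{Order of} $\lambda_c$\\\hline
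soft Boolean model, any weights & $w(s)$ & $(\E W^{1+1/\delta})^{-\delta/(\delta+1)}$\\
soft Boolean model, Pareto weights & $s^{-\gamma}$ & $(\gamma_c-\gamma)_+^{\delta/(\delta+1)}$\\
scale-free percolation, any weights & $w(s)w(t)$ & $(\sup_x x^2\,\P(W>x))^{-1}$\\
age-dependent model & $s^{-\gamma}t^{\gamma-1}$ & $(\gamma_c-\gamma)_+$
\end{tabular}
\end{table}

\paragraph{The soft Boolean model}
Here $a=w$ and $b=1$, so that $\frac12(\E W^p)^{1/p}\leq M\leq(\E W^p)^{1/p}$. Consequently,
\[
\lambda_c>0\qquad\Longleftrightarrow\qquad\E W^{1+1/\delta}<\infty .
\]
For the radii $R=W^{1/d}$ the condition reads $\E R^{d+d/\delta}<\infty$, and Gou\'er\'e's condition for the Boolean model is its formal limit as $\delta\to\infty$. Using the sum of the two radii instead of their maximum changes $\lambda_c$ by a factor of at most $2^d$. No power-law exponent such as $\deff$ can detect this criterion: if $\P(W>x)=x^{-p}(\log x)^{-c}$ for large $x$, then $\lambda_c>0$ exactly when $c>1$.

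\paragraph{Scale-free percolation}
Here $a=b=w$. Put $N=\sup_t t\,w(t)^2=\sup_xx^2\,\P(W>x)$. Then $M\geq N/2$ by~\eqref{eq:Mlower}. Inserting $w(t)\leq\sqrt{N/t}$ and using $p<2<q$ gives $M\leq CN$. A subcritical phase therefore exists if and only if $\P(W>x)=O(x^{-2})$. This contains the dichotomy for Pareto weights from~\cite{DHH,DW} in its continuum form, together with its boundary case from~\cite{GLM}.

\paragraph{The interpolation kernel}
Here $a(s)=s^{-\gamma}$ and $b(t)=t^{-\gamma'}$. If $\gamma\geq\gamma_c=1/p$, then $a^p$ is not integrable and $M=\infty$. If $\gamma+\gamma'>1$, then $M=\infty$ by~\eqref{eq:Mlower}. For $\gamma<\gamma_c$ and $\gamma'=1-\gamma$, one computes $M=p^{-1/p}q^{-1/q}/(\gamma_c-\gamma)$. Since $M$ increases with $\gamma'$,
\[
\lambda_c>0\qquad\Longleftrightarrow\qquad\gamma<\frac{\delta}{\delta+1}\ \text{ and }\ \gamma+\gamma'\leq1 .
\]
This adds the line $\gamma=\gamma_c$ to the known phase diagram.

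\paragraph{The age-dependent model with an arbitrary profile}
The last example uses Theorem~\ref{thm:main} under (G). The sufficiency of the condition below is essentially contained in~\cite{GLM}, and the necessity is new.

\begin{corollary}\label{cor:age}
Let $d\geq2$, $\gamma\in(0,1)$ and $g(s,t)=(s\wedge t)^\gamma(s\vee t)^{1-\gamma}$, and let $\rho$ be any profile. Then $\lambda_c>0$ if and only if $\rho(r)=O(r^{-\alpha})$ as $r\to\infty$ for some $\alpha>\gamma/(1-\gamma)$.
\end{corollary}

In particular, this model is robust at $\gamma=\delta/(\delta+1)$ for every profile that varies regularly with index $-\delta$.

\section{Proofs}\label{sec:proofs}
Section~\ref{sec:lower} contains the lower bound on $\lambda_c$. In Section~\ref{sec:elim} we develop the elimination of weak vertices, which we apply under (G) in Section~\ref{sec:G} and under (P) in Section~\ref{sec:P}. Section~\ref{sec:rest} contains the remaining proofs. All paths are self-avoiding.

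\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:lower}
We need a version of the van den Berg--Kesten inequality~\cite{BK}; see~\cite{HHLM} for the unmarked random connection model. We include the standard splitting proof.

\begin{lemma}\label{lem:BK}
Add distinct points $\x_0,\dots,\x_k$ to $\G^\lambda$. Let $S_1,\dots,S_k\subset\bS$ be measurable and $n\leq\infty$. Let $A_i$ be the event that $\x_{i-1}$ and $\x_i$ are joined by a path of at most $n$ edges whose interior vertices lie in $\cX\cap S_i$. The probability that $A_1,\dots,A_k$ are realised by paths with disjoint interiors is at most $\prod_i\P(A_i)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $S=\bigcup_iS_i$ has finite volume. Put $m=\lambda|S|$. For $i\leq k$ and $j\leq N$, take independent points $X^i_j$, each of which is absent with probability $1-m/N$ and otherwise uniform in $S$. Draw edges according to $\varphi$. For each $i$, the set $\{X_j^i:j\leq N\}$ converges to $\cX\cap S$ in total variation as $N\to\infty$. Let $E_l$ be the event that there are $k$ paths as required, where the interior of path $i$ is taken from $\{X^i_j:j\leq l\}\cup\{X_j^1:j>l\}$.

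Condition on the graph without the points $X_l^1,\dots,X_l^k$. If the paths can be found without these points, both $E_{l-1}$ and $E_l$ occur. Otherwise, let $B_i(X)$ be the event that they can be found once the point $X$ is made available to path $i$ alone. Then $E_{l-1}=\bigcup_iB_i(X_l^1)$ and $E_l\supset\bigcup_iB_i(X_l^i)$. The events $B_i(X_l^i)$ are conditionally independent. Each has the same probability as $B_i(X_l^1)$, and this is at most $m/N$. Hence $\P(E_{l-1})\leq\P(E_l)+(km/N)^2$. Sum over $l$ and let $N\to\infty$, noting that $E_N$ is an intersection of $k$ independent events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\psi$ be a $\lambda$-barrier with $\lambda D(\psi)<1$. We show that all components of $\G^\lambda$ are finite, decomposing paths as in~\cite{GLM}. Let $\tau_n(\x,\y)$ be the probability that two added points $\x,\y$ are joined by a path of at most $n$ edges whose interior vertices are weaker than both. Then $\tau_1=\varphi\leq\psi$. Cut a path with at least two edges at its strongest interior vertex. Mecke's equation and Lemma~\ref{lem:BK} give
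\[
\tau_{n+1}\leq1\wedge(\varphi+\lambda\,\tau_n\star\tau_n).
\]
By induction, $\tau_\infty\leq\psi$.

Call $\y$ an \emph{ancestor} of $\x$, and $\x$ a \emph{descendant} of $\y$, if $\y$ is the strongest vertex of some path from $\x$ to $\y$. We allow $\y=\x$. On such a path, let $\x=\x_0,\x_1,\dots,\x_k=\y$ be the vertices that are stronger than all their predecessors. The vertices between $\x_{i-1}$ and $\x_i$ are weaker than both. By Mecke's equation and Lemma~\ref{lem:BK}, the expected number of ancestors of an added point $\x_0$ is at most
\[
\sum_{k\geq0}\lambda^k\int_{\{u_{x_0}>\dots>u_{x_k}\}}\prod_{i=1}^k\tau_\infty(\x_{i-1},\x_i)\,\d\x_1\cdots\d\x_k\leq\sum_{k\geq0}(\lambda D(\psi))^k<\infty .
\]
For a vertex at the origin with a uniform mark, the expected numbers of ancestors and of descendants agree. Indeed, by translation invariance both equal
\[
1+\lambda\int_0^1\!\int_0^1\!\int_{\R^d}\P\big((y,s)\text{ is an ancestor of }(o,t)\big)\,\d y\,\d s\,\d t .
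\]
So almost surely every vertex of $\G^\lambda$ has finitely many ancestors and finitely many descendants.

Let $\y$ be the strongest ancestor of a vertex $\x$. A path from $\x$ cannot contain a vertex stronger than $\y$, since the first such vertex would be an ancestor of $\x$. Hence the component of $\x$ consists of descendants of $\y$, and it is finite.
\end{proof}

\subsection{Elimination of weak vertices}\label{sec:elim}
A new vertex joins all its neighbours to each other. We want to replace it by independent edges between pairs of potential neighbours. This overestimates its effect if many pairs create the same connection. The following lemma bounds the number of such pairs. The red vertices play the role of the neighbours of the new vertex.

\begin{lemma}\label{lem:pivotal}
Let $T\subset S\subset\bS$ be sets of finite volume, and let $\0$ be an added point. Consider the graph on $\{\0\}\cup(\cX\cap S)$ built from any connection function. Colour each vertex $\x$ red with probability $f(\x)$, independently, and put $m=\lambda\int_Sf$. If $\0\not\leftrightarrow T$, let $N_1$ be the number of red vertices in the component of $\0$, and $N_2$ the number of red vertices in components that meet $\cX\cap T$. If $\0\leftrightarrow T$, let $N_1=N_2=0$. Then
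\[
\E[N_1N_2]\leq(1+m)^2\,\P(N_1N_2\geq1).
\]
\end{lemma}

\begin{proof}
We condition on the colour of $\0$, and put $j=1$ if it is red and $j=2$ otherwise. Let $\Pi=\{N_1N_2\geq1\}$ and let $N$ be the number of red Poisson points. Then $N$ is Poisson with mean $m$. Given $N$, the red Poisson points are i.i.d.\ and independent of the other points. Deleting a uniformly chosen one therefore turns the law of the coloured graph given $N=n$ into its law given $N=n-1$.

On $\Pi$ there are two paths, one starting at $\0$ and one starting in $\cX\cap T$, each of which ends in a red vertex and contains no other red vertex. Exactly $j$ red Poisson points lie on these paths. Deleting any other red Poisson point preserves both paths and creates no connection, so it preserves $\Pi$. Thus
\[
\P(\Pi\mid N=n-1)\geq\frac{n-j}{n}\,\P(\Pi\mid N=n)\qquad\text{for }n>j .
\]
Put $Y=N-j$, which is non-negative on $\Pi$. Since $n\P(N=n)=m\P(N=n-1)$, we obtain
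\[
i\,\P(\Pi,Y=i)\leq m\,\P(\Pi,Y=i-1)\qquad\text{for }i\geq1 .
\]
Summation gives $\E[Y\1_\Pi]\leq m\P(\Pi)$ and $\E[Y(Y-1)\1_\Pi]\leq m^2\P(\Pi)$. There are $Y+2$ red vertices in total, so
\[
\E[N_1N_2]\leq\tfrac14\E[(Y+2)^2\1_\Pi]\leq\tfrac14(m^2+5m+4)\,\P(\Pi)\leq(1+m)^2\,\P(\Pi).\qedhere
\]
\end{proof}

For $\mu>0$, a \emph{$\mu$-scheme} is a sequence $0=\psi_0\leq\psi_1\leq\cdots$ of monotone connection functions with
\[
\psi_{n+1}\leq\varphi+\mu\,\psi_n\star\psi_n\qquad\text{for all }n.
\]
The next proposition is the central step of the paper.

\begin{proposition}[Elimination]\label{prop:elim}
Let $(\psi_j)$ be a $\mu$-scheme, and suppose that $\mu D(\psi_n)\leq\eta$ for some $n$ and some $\eta\in(0,1/8]$. Put $\lambda=\mu/(4\eta^2)$. Let $t\in(0,1)$, and let $\0=(o,t_0)$ be an added point with $t_0\leq t$. Let $\sH_t$ be the graph on $\0$ and the points of $\cX$ with mark below $t$, built from the connection function
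\[
\tfrac12\,\psi_{n+1}\big(u_x\wedge u_y,\,t,\,|x-y|^d\big).
\]
Then, for every measurable $T\subset\R^d\times(0,t)$,
\[
\P(\0\leftrightarrow T\text{ in }\G^\lambda)\geq\P(\0\leftrightarrow T\text{ in }\sH_t).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the interpolating graphs.} Fix a ball $\Lambda$ around $o$. Put $\psi_0^\Lambda=0$ and
\[
\psi_{j+1}^\Lambda=\psi_{j+1}\wedge(\varphi+\mu\,\psi_j^\Lambda\star\psi_j^\Lambda)
\]
for pairs of points located in $\Lambda$, and $\psi_{j+1}^\Lambda=0$ for all other pairs. By induction, $\psi_j^\Lambda$ increases with $j$ and with $\Lambda$, and it converges to $\psi_j$ as $\Lambda\uparrow\R^d$. In particular, $\psi:=\psi_n^\Lambda$ satisfies $\psi\leq\varphi+\mu\,\psi\star\psi$ and $\mu D(\psi)\leq\eta$. For $u\in[t,1]$, define
\[
\varphi_u(\x,\y)=1-\exp\Big(-\varphi(\x,\y)-\mu\int_{\Lambda\times(u,1)}\psi(\x,\z)\psi(\z,\y)\,\d\z\Big).
\]
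Since $1-e^{-x}\geq(1\wedge x)/2$ for $x\geq0$, we have
\begin{equation}\label{eq:running}
\varphi_{u_z}(\x,\z)\geq\tfrac12\psi(\x,\z)\quad\text{if }u_z\geq u_x\vee t,
\qquad\text{and}\qquad|\varphi_u-\varphi_v|\leq\mu|\Lambda|\,|u-v| .
\end{equation}
Let $G_u$ be the graph on $\0$ and $\cX\cap(\Lambda\times(0,u))$ built from $\varphi_u$, and let $F(u)=\P(\0\leftrightarrow T\text{ in }G_u)$. We claim that
\begin{equation}\label{eq:step}
F(u+\varepsilon)\geq F(u)-O(\varepsilon^2)\qquad\text{for }t\leq u<u+\varepsilon\leq1 .
\end{equation}
Here and below, the error terms may depend on $\Lambda$, $\lambda$ and $\mu$, but not on $u$.

\emph{Step 2: proof of~\eqref{eq:step}.} Put $v=u+\varepsilon$ and $Z=\Lambda\times(u,v)$. Let $H$ be the graph with the vertices of $G_u$ and the connection function $\varphi_v$, and let $F_0=\P(\0\leftrightarrow T\text{ in }H)$. One obtains $G_u$ from $H$ by adding edges, and $G_v$ from $H$ by adding vertices. All moments of the number of vertices of $H$ are bounded uniformly in $u$. For $\z\in Z$, let $N_1^\z,N_2^\z$ be the variables of Lemma~\ref{lem:pivotal} for the graph $H$, the part of $T$ located in $\Lambda$, and the function $f_\z=\psi(\cdot,\z)/2$.

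To obtain $G_u$, we add an edge between each pair $\x,\y$ independently, with probability
\[
1-\exp\Big(-4\mu\int_Zf_\z(\x)f_\z(\y)\,\d\z\Big)\leq4\mu\int_Zf_\z(\x)f_\z(\y)\,\d\z\leq\mu|\Lambda|\varepsilon .
\]
The probability of adding two or more edges is $O(\varepsilon^2)$. A single edge creates the connection only if it joins the component of $\0$ to a component that meets $\cX\cap T$. A union bound over such pairs yields
\begin{equation}\label{eq:edges}
F(u)\leq F_0+4\mu\int_Z\E[N_1^\z N_2^\z]\,\d\z+O(\varepsilon^2).
\end{equation}

To obtain $G_v$, we add the points of $\cX\cap Z$. The event that there is exactly one such point, at $\z$, has density $\lambda e^{-\lambda|Z|}\,\d\z$. By~\eqref{eq:running}, this point is joined to each vertex $\x$ of $H$ independently with probability at least $f_\z(\x)-\mu|\Lambda|\varepsilon$. We can therefore couple its edges with the colouring so that it is adjacent to all red vertices, except with probability $O(\varepsilon)$. If it is, and if $N_1^\z N_2^\z\geq1$, then it creates the connection. Hence
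\begin{equation}\label{eq:vertices}
F(v)\geq F_0+\lambda\int_Z\P(N_1^\z N_2^\z\geq1)\,\d\z-O(\varepsilon^2).
\end{equation}

All vertices of $H$ are stronger than $\z$. So the parameter $m$ in Lemma~\ref{lem:pivotal} is at most $\lambda D(\psi)/2\leq1/(8\eta)$. As $\eta\leq1/8$, this gives $4\mu(1+m)^2\leq\mu/(4\eta^2)=\lambda$. By the lemma, the integral term in~\eqref{eq:edges} is at most that in~\eqref{eq:vertices}. This proves~\eqref{eq:step}.

\emph{Step 3: conclusion.} Summing~\eqref{eq:step} over finer and finer partitions of $[t,1]$, and using $\varphi_1\leq\varphi$, we get
\[
F(t)\leq F(1)\leq\P(\0\leftrightarrow T\text{ in }\G^\lambda).
\]
As $\Lambda\uparrow\R^d$, the function $\varphi_t$ increases to $1-e^{-J}$, where
\[
J(\x,\y)=\varphi(\x,\y)+\mu\int_{\{u_z>t\}}\psi_n(\x,\z)\psi_n(\z,\y)\,\d\z .
\]
A connection is witnessed by a finite path, so $F(t)$ converges to the probability of $\0\leftrightarrow T$ in the limiting graph. For $u_x\leq u_y\leq t$, monotonicity gives $J(\x,\y)\geq J(\x,(y,t))\geq\psi_{n+1}(u_x,t,|x-y|^d)$. The limiting graph therefore dominates $\sH_t$.
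\end{proof}

To use the proposition, we need to know that a homogeneous model of large mean degree percolates, uniformly in the shape of its connection function. Results of this kind are due to Penrose~\cite{Pen} in the spread-out limit, and to Hartarsky, Severo and Teixeira~\cite{HST} for general weighted and transitive graphs. Radial monotonicity allows a short direct proof. It uses the classical formula for the derivative of the number of components, as in~\cite{AKN}.

\begin{lemma}\label{lem:degree}
For $d\geq2$ there is $K_d<\infty$ with the following property. Let $h:\R^d\to[0,1]$ be radially non-increasing and $\nu\int h>K_d$. Join the points $x,y$ of a Poisson process of intensity $\nu$ on $\R^d$ independently with probability $h(x-y)$. Then almost surely there is an infinite component.
\end{lemma}

\begin{proof}
Choose $N$ so large that independent site-bond percolation on $\Z^2$, with site parameter $1-20/N$ and bond parameter $1-e^{-N^2/16}$, is supercritical. Put $K_d=\omega_d(4\sqrt d)^dN(N+3)$. By scaling and truncation we may assume that $\nu=N$ and that $h$ has bounded support. For $k\geq0$, let $h_k$ be the value of $h$ at distance $2^{k+1}\sqrt d$. Put $w_k=h_k-h_{k+1}$ and $\alpha_k=2^{dk}w_k$. Integrating the bound
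\[
h\leq\1_{\B(2\sqrt d)}+\sum_{k\geq0}w_k\1_{\B(2^{k+2}\sqrt d)}
\]
shows that $\sum_k\alpha_k>N+2$.

A \emph{$k$-cube} is a dyadic cube of side length $2^k$. Independently for all $k$, place a \emph{$k$-edge} with probability $1-e^{-w_k}$ between any two points whose $k$-cubes coincide or share a face. Call it \emph{internal} in the first case and \emph{external} in the second. If $k$ is the first level at which $x,y$ can be joined, they receive an edge with probability at most $\sum_{j\geq k}w_j=h_k\leq h(x-y)$. It therefore suffices to find an infinite component in this graph.

Let $\Gamma_k$ be the graph of internal edges of levels at most $k$. Let $c_k$ be its expected number of components per unit volume, with $c_{-1}=N$. Fix a $k$-cube. It contains $n_k=N2^{dk}$ points on average. Let $U_k$ be the number of unordered pairs of its points that are not connected in $\Gamma_k$. Starting from $\Gamma_{k-1}$, let each internal $k$-edge arrive at rate $w_k$ during one unit of time. The number of components in the cube drops by one at rate $w_k$ times the current number of unconnected pairs, and this number is never below $U_k$. Hence $2^{dk}(c_{k-1}-c_k)\geq w_k\E U_k$. Summing over $k$, we find
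\[
\sum_{k\geq0}\alpha_k\frac{\E U_k}{n_k^2}\leq\frac{c_{-1}}{N^2}\leq1 .
\]
The levels with $\alpha_k<2^{-k}$ contribute at most $2$ to $\sum_k\alpha_k$. So there is a level $k$ with $\alpha_k\geq2^{-k}$ and $\E U_k\leq n_k^2/N$.

Call a $k$-cube \emph{good} if it contains a component of $\Gamma_k$ with at least $n_k/4$ points. A cube that is not good either has fewer than $n_k/2$ points or satisfies $U_k\geq n_k^2/16$. By the inequalities of Chebyshev and Markov, this has probability at most $4/N+16/N$. Different cubes are good independently. Now condition on the points and on $\Gamma_k$, and select a largest component in each good cube. The components selected in two adjacent good cubes are joined by an external $k$-edge with probability at least
\[
1-\exp(-w_kn_k^2/16)\geq1-e^{-N^2/16},
\]
independently for different pairs of cubes. The claim follows from the choice of $N$.
\end{proof}

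For a monotone connection function $\psi$, put
\[
Q(\psi)=\sup_{0<t<1}\ t\int_{\R^d}\psi(t,t,|x|^d)\,\d x .
\]

\begin{corollary}\label{cor:perc}
Let $d\geq2$, let $(\psi_j)$ be a $\mu$-scheme and let $\eta\in(0,1/8]$. If, for some $n$,
\[
\mu D(\psi_n)\leq\eta\qquad\text{and}\qquad\mu\,Q(\psi_{n+1})>8K_d\,\eta^2,
\]
then $\lambda_c\leq\mu/(4\eta^2)$.
\end{corollary}

\begin{proof}
Let $\lambda=\mu/(4\eta^2)$. For a suitable $t$, the function $h(x)=\psi_{n+1}(t,t,|x|^d)/2$ satisfies $\lambda t\int h>K_d$. The graph $\sH_t$ dominates the graph of Lemma~\ref{lem:degree} with $\nu=\lambda t$ and a point added at the origin. In the latter graph, the origin lies in an unbounded component with some probability $\theta>0$. Apply Proposition~\ref{prop:elim} with $T=\B(R)^c\times(0,t)$ and let $R\to\infty$. For every $t_0\leq t$, the component of $(o,t_0)$ in $\G^\lambda$ is then infinite with probability at least $\theta$.
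\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii) under the growth bound}\label{sec:G}
We first construct a scheme with $\mu D(\psi_n)=\eta$, and then show that (G) makes $Q$ and $D$ comparable. For $m\geq2$, put $\varphi^{(m)}(s,t,r)=\varphi(s\vee m^{-1},t\vee m^{-1},r)$. Let $(\psi_n^{\mu,m})_n$ be the sequence~\eqref{eq:iteration} with $\varphi^{(m)}$ and $\mu$ in place of $\varphi$ and $\lambda$. Since $\varphi^{(m)}\leq\varphi$, it is a $\mu$-scheme. The next lemma holds for every $\varphi$.

\begin{lemma}\label{lem:tuning}
For all $\bar\mu>\lambda_*$ and $\eta\in(0,1)$, there are $m$, $n$ and $\mu\in(0,\bar\mu]$ such that $\mu D(\psi_n^{\mu,m})=\eta$.
\end{lemma}

\begin{proof}
The functions $\psi_n^{\bar\mu,m}$ increase with $n$ and $m$. By monotone convergence their limit $\psi$ is a $\bar\mu$-barrier, so $\bar\mu D(\psi)\geq1$. Hence $\bar\mu D(\psi_n^{\bar\mu,m})>\eta$ for some $n$ and $m$. Consider the norm $\|\psi\|=\sup_{s,t}\int|\psi(s,t,|x|^d)|\,\d x$. We have $\|\varphi^{(m)}\|<\infty$,
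\[
\|\psi\star\psi-\psi'\star\psi'\|\leq(\|\psi\|+\|\psi'\|)\,\|\psi-\psi'\|\qquad\text{and}\qquad|D(\psi)-D(\psi')|\leq\|\psi-\psi'\| .
\]
By induction on $n$, the function $\psi_n^{\mu,m}$ has finite norm and depends continuously on $\mu$. So $\mu\mapsto\mu D(\psi_n^{\mu,m})$ is continuous on $[0,\bar\mu]$. It vanishes at $0$, and thus takes the value $\eta$.
\end{proof}

\begin{lemma}\label{lem:growth}
Under (G), we have $D(\psi_n^{\mu,m})\leq\frac{L}{1-\gamma}\,Q(\psi_n^{\mu,m})$ for all $\mu$, $m$ and $n$.
\end{lemma}

\begin{proof}
We propagate (G) in a weak form, using a variant of the peakedness order~\cite{Bir}. In this proof, $f$, $f'$ and $h$ are non-negative, integrable, radially non-increasing functions on $\R^d$. Write $f\preceq f'$ if $\int_{|x|>R}f\leq\int_{|x|>R}f'$ for all $R\geq0$. This order is preserved by sums and mixtures. It is also preserved by the following two operations.
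\begin{enumerate}[(a)]
\item \emph{Convolution with $h$.} We have $\int_{|x|>R}f*h=\int f\cdot(h*\1_{\B(R)^c})$. The function $h*\1_{\B(R)^c}$ is non-negative and radially non-decreasing, so it is a mixture of indicators of complements of balls.
\item \emph{Truncation at one.} We have $\int_{|x|>R}(1\wedge f)=\inf_{R'\geq R}\big(|\B(R')\setminus\B(R)|+\int_{|x|>R'}f\big)$.
\end{enumerate}
Fix $s\leq t$. Put $\alpha=L(t/s)^\gamma\geq1$ and $\widetilde f(x)=f(\alpha^{-1/d}x)$. A change of variables shows that $h\preceq\alpha^{-1}\widetilde h$ and $\alpha^{-1}\widetilde f*\widetilde h=\widetilde{f*h}$. Applying (a) twice, we obtain
\begin{equation}\label{eq:order}
f'\preceq\widetilde f\qquad\Longrightarrow\qquad f'*h\preceq\widetilde f*h\preceq\widetilde{f*h}.
\end{equation}

Write $f_n^{u,v}(x)=\psi_n^{\mu,m}(u,v,|x|^d)$. We claim that $f_n^{s,u}\preceq\widetilde{f_n^{t,u}}$ for all $u\geq t$. This is trivial for $n=0$. For the induction step, note that
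\[
f_{n+1}^{s,u}=1\wedge\Big(\varphi^{(m)}(s,u,|\cdot|^d)+\mu\int_u^1f_n^{s,v}*f_n^{u,v}\,\d v\Big),
\]
and likewise with $t$ in place of $s$. The function $\varphi^{(m)}$ inherits (G), because $(t\vee m^{-1})/(s\vee m^{-1})\leq t/s$. This handles the first term in the bracket, and~\eqref{eq:order} handles the second. The claim now follows from (b).

Taking $u=t$ and $R=0$ gives $\int f_n^{s,t}\leq L(t/s)^\gamma\int f_n^{t,t}$. It remains to integrate over $s\in(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) under (G)]
Let $\bar\mu>\lambda_*$ and $\eta=(1-\gamma)/(16K_dL)$. Take $\mu$, $m$ and $n$ from Lemma~\ref{lem:tuning}. By Lemma~\ref{lem:growth},
\[
\mu\,Q(\psi_{n+1}^{\mu,m})\geq\mu\,Q(\psi_n^{\mu,m})\geq\frac{1-\gamma}{L}\,\eta=16K_d\,\eta^2 .
\]
Corollary~\ref{cor:perc} gives $\lambda_c\leq\bar\mu/(4\eta^2)$. Let $\bar\mu\downarrow\lambda_*$.
\end{proof}

\subsection{Proofs for polynomial profiles}\label{sec:P}
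Assume (P). For $w>0$, let $f_w(x)=1\wedge(w/|x|^d)^\delta$, and let $f_0=0$. Then $\int f_w=c_0w$, where $c_0=\omega_d\delta/(\delta-1)$. Put $c_1=2^{-d\delta}\omega_d$ and $c_2=2^{d\delta+1}c_0$. For $0<v\leq w$, we have
\begin{equation}\label{eq:conv}
f_v\geq(v/w)^\delta f_w\qquad\text{and}\qquad c_1v\,f_w\leq f_w*f_v\leq c_2v\,f_w .
\end{equation}
The first inequality is immediate. For the second, integrate only over $|y|^d\leq v$, where $f_v(y)=1$ and $f_w(x-y)\geq2^{-d\delta}f_w(x)$. The third follows from $f_w*f_v\leq c_0v$ if $|x|^d\leq w$. If $|x|^d>w$, we use that one of $|y|$ and $|x-y|$ is at least $|x|/2$. This gives the bound $2^{d\delta}c_0(vf_w(x)+wf_v(x))$, and here $wf_v(x)\leq vf_w(x)$ because $\delta>1$.

By induction, the functions $\kappa_n$ in~\eqref{eq:kappa} are non-increasing in both arguments and non-decreasing in $n$. We extend them symmetrically to $(0,1)^2$.

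\begin{proof}[Proof of Theorem~\ref{thm:poly}(i), and of Theorem~\ref{thm:main}(ii) under (P)]
In view of Theorem~\ref{thm:main}(i), it suffices to show that $\lambda_*\geq\beta_*/(c_2L)$ and $\lambda_c\leq C\beta_*$.

\emph{A barrier.} Let $0<\beta<\beta_*$ and $\kappa=\kappa^\beta$. This function is finite by monotonicity, and it is a fixed point of~\eqref{eq:kappa}. Put $\lambda=\beta/(c_2L)$ and $\psi(s,t,|x|^d)=f_{L\kappa(s,t)}(x)$. For $s\leq t\leq u$ we have $\kappa(t,u)\leq\kappa(s,u)$, so~\eqref{eq:conv} gives
\[
(\varphi+\lambda\,\psi\star\psi)(s,t,r)\leq\frac{L^\delta}{r^\delta}\Big(g(s,t)^{-\delta}+\lambda c_2L\int_t^1\kappa(s,u)^\delta\kappa(t,u)\,\d u\Big)=\Big(\frac{L\kappa(s,t)}{r}\Big)^\delta .
\]
Thus $\psi$ is a $\lambda$-barrier. Moreover, $\lambda D(\psi)=\lambda c_0L\sup_t\int_0^t\kappa(s,t)\,\d s<1$. Hence $\lambda_*\geq\beta_*/(c_2L)$.

\emph{A scheme.} Let $\bar\beta>\beta_*$, and let $\varepsilon\in(0,1)$ be a constant to be chosen. We now run the recursion~\eqref{eq:kappa} with $1/g$ replaced by the bounded function $k=(1/g)\wedge m$. Its iterates increase to the original ones as $m\to\infty$, and they depend continuously on $\beta$ in the supremum norm. As in Lemma~\ref{lem:tuning}, we can therefore choose $m$, $n$ and $\beta\in(0,\bar\beta]$ such that these iterates, again denoted by $\kappa_j$, satisfy
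\begin{equation}\label{eq:tuned}
\beta\sup_t\int_0^t\kappa_n(s,t)\,\d s=\varepsilon .
\end{equation}
Put $\mu=L\beta/c_1$ and $\psi_j(s,t,|x|^d)=L^{-1}f_{\kappa_j(s,t)}(x)$. Let $s\leq t$ and $w=\kappa_{j+1}(s,t)$. Then $k(s,t)\leq w$, and $\kappa_j(t,u)\leq\kappa_j(s,u)\leq w$ for $u\geq t$. By~\eqref{eq:conv},
\begin{align*}
(\varphi+\mu\,\psi_j\star\psi_j)(s,t,|\cdot|^d)&\geq\frac1L\Big(f_{k(s,t)}+\beta\int_t^1\kappa_j(t,u)f_{\kappa_j(s,u)}\,\d u\Big)\\
&\geq\frac{f_w}{Lw^\delta}\Big(k(s,t)^\delta+\beta\int_t^1\kappa_j(t,u)\kappa_j(s,u)^\delta\,\d u\Big)=\frac{f_w}{L}.
\end{align*}
So $(\psi_j)$ is a $\mu$-scheme, and $\mu D(\psi_n)=\eta$ with $\eta=c_0\varepsilon/c_1$.

Let $\Theta=\sup_ss\,\kappa_{n+1}(s,s)$. For $s\leq t/2$, the recursion and monotonicity give
\[
(\Theta/s)^\delta\geq\kappa_{n+1}(s,s)^\delta\geq\beta\int_{t/2}^t\kappa_n(s,u)^q\,\d u\geq\frac{\beta t}{2}\,\kappa_n(s,t)^q,
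\]
that is, $\kappa_n(s,t)\leq(\beta t/2)^{-1/q}(\Theta/s)^{1/p}$. Therefore
\[
\beta\int_0^t\kappa_n(s,t)\,\d s\leq2\beta\int_0^{t/2}\kappa_n(s,t)\,\d s\leq2q\,(\beta\Theta)^{1/p}.
\]
Together with~\eqref{eq:tuned}, this yields
\[
\mu\,Q(\psi_{n+1})=\frac{c_0}{c_1}\,\beta\Theta\geq\frac{c_0}{c_1}\Big(\frac{\varepsilon}{2q}\Big)^p .
\]
Since $p<2$, we can fix $\varepsilon=\varepsilon(d,\delta)$ so small that $\eta\leq1/8$ and the right-hand side exceeds $8K_d\eta^2$. Corollary~\ref{cor:perc} gives $\lambda_c\leq L\bar\beta/(4c_1\eta^2)$. Let $\bar\beta\downarrow\beta_*$.
\end{proof}

For kernels that factorise, the recursion~\eqref{eq:kappa} reduces to a Riccati-type equation, of the kind familiar from the theory of Hardy inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii)]
We show that $1/(8M)\leq\beta_*\leq\delta/M$. Put $A(t)=\int_0^ta^p$ and $V(t)=\int_t^1b^q$. By induction, $\kappa_n(s,t)=a(s)B_n(t)$ for $s\leq t$, where $B_n$ is non-increasing, $B_0=0$, and
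\begin{equation}\label{eq:riccati}
B_{n+1}^q=(b^\delta+\beta aI_n)^p,\qquad I_n(t)=\int_t^1B_n(u)^q\,\d u .
\end{equation}
Let $B$ and $I$ be the increasing limits of $B_n$ and $I_n$.

Suppose that $0<\beta<\beta_*$. Then $B$ is finite, so $I$ is finite and locally absolutely continuous on $(0,1)$. By~\eqref{eq:riccati}, we have $I\geq V>0$ and $-I'\geq(\beta aI)^p$ almost everywhere. The latter means that $(I^{1-p})'\geq\beta^pa^p/\delta$. Integrating from $0$ to $t$ gives
\[
\beta^pA(t)/\delta\leq I(t)^{1-p}\leq V(t)^{1-p}.
\]
As $(p-1)/p=1/q$, we conclude that $\beta M\leq\delta^{1/p}\leq\delta$.

Conversely, let $M<\infty$ and $\beta=1/(8M)$. For $u\geq t$ we have $V(u)^p\leq V(t)^p\wedge M^{pq}A(u)^{-q}$. The substitution $x=A(u)$ yields
\[
\int_t^1a(u)^pV(u)^p\,\d u\leq\int_0^\infty\big(V(t)^p\wedge M^{pq}x^{-q}\big)\,\d x=pM^pV(t).
\]
If $I_n\leq4V$, then~\eqref{eq:riccati} and $(x+y)^p\leq2(x^p+y^p)$ give $I_{n+1}\leq2V+2p(4\beta M)^pV\leq4V$. Hence $I\leq4V$. By monotonicity of $B$ and $a$, we have $tB(t)^q\leq2I(t/2)$ and $A(t)\leq2A(t/2)$. H\"older's inequality now shows that
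\[
\int_0^t\kappa^\beta(s,t)\,\d s\leq B(t)\,t^{1/q}A(t)^{1/p}\leq\big(8V(t/2)\big)^{1/q}\big(2A(t/2)\big)^{1/p}\leq4M .
\]
Since $4M\beta<1$, it follows that $\beta_*\geq1/(8M)$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:general} and Corollary~\ref{cor:age}}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
(i) Let $\lambda<\mu<\lambda_*$, and let $\psi$ be a $\mu$-barrier with $\mu D(\psi)<1$. It is also a $\lambda$-barrier. Consider the first stronger vertex on a path from $(o,t)$. With $\tau_\infty\leq\psi$ from Section~\ref{sec:lower}, Mecke's equation gives $\sigma(\lambda)\leq\lambda D(\psi)\leq\lambda/\mu$. Let $\mu\uparrow\lambda_*$.

Now let $\lambda_*<\bar\mu\leq\lambda/16$ and $\eta=\frac12\sqrt{\bar\mu/\lambda}\leq1/8$. Take the scheme from Lemma~\ref{lem:tuning}. Apply Proposition~\ref{prop:elim} at the intensity $\lambda'=\mu/(4\eta^2)\leq\lambda$, with $t_0=t$ and $T=\R^d\times(0,t)$. The degree of $\0$ in $\sH_t$ is Poisson distributed, and the supremum over $t$ of its mean is at least $\lambda'D(\psi_n^{\mu,m})/2=1/(8\eta)$. Hence $\sigma(\lambda)\geq\sigma(\lambda')\geq1-\exp(-\frac14\sqrt{\lambda/\bar\mu})$. Let $\bar\mu\downarrow\lambda_*$.

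(ii) Put $t_n=e^{-n^2}$ for $n\geq0$. For $s\leq t$ and $t\in[t_{n+1},t_n)$, let $g(s,t)=s\vee t_{n+1}$. This defines a kernel, and
\[
\int_0^t\frac{\d s}{g(s,t)}=1+\log\frac{t}{t_{n+1}}\leq2n+2 .
\]
This function of $t$ is integrable but unbounded. So the mean degree is finite, while $D(\varphi)=\infty$ and thus $\lambda_*=0$.

To see that $\lambda_c>0$, we use the multi-scale inequality of~\cite{Gou,JL}. Let $\pi(R)$ be the probability that some path inside $\B(3R)$ leads from $\B(R)$ to $\B(2R)^c$. An edge longer than $R$ has an endpoint with mark below $R^{-d}$, and $\B(30R)$ contains $30^d\omega_d\lambda$ such vertices on average. A path from $\B(10R)$ to $\B(20R)^c$ without such edges visits the shells $\{10R\leq|x|\leq11R\}$ and $\{19R\leq|x|\leq20R\}$. Cover each shell by a bounded number of balls of radius $R$ centred in it. The path then realises a translate of the event defining $\pi(R)$ at one centre in each shell, and two such translates are independent. Hence, for some $C=C(d)\geq30^d\omega_d$,
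\[
\pi(10R)\leq C\pi(R)^2+C\lambda\quad\text{for all }R>0,\qquad\pi(R)\leq C\lambda\quad\text{for }R\leq10 .
\]
If $4C^2\lambda\leq1$, induction gives $\pi(R)\leq2C\lambda$ for all $R$.

For $R=t_n^{-1/d}$, \emph{both} endpoints of an edge longer than $R$ have marks below $t_n$. At these scales, the probability that any path leads from $\B(R)$ to $\B(2R)^c$ is therefore at most $\pi(R)+2^d\omega_d\lambda\leq3C\lambda<1$. If an infinite component existed with positive probability, it would exist almost surely by ergodicity, and this crossing probability would tend to one. So $\lambda_c\geq1/(4C^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:age}]
We begin with sufficiency. If $\gamma\geq1/2$, then $\alpha>1$. The model is dominated by one with profile $1\wedge Lr^{-\alpha}$, which has $\lambda_c>0$ by Theorem~\ref{thm:poly}(ii) because $\gamma<\alpha/(\alpha+1)$. If $\gamma<1/2$, then
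\[
\int_0^1g(s,t)^{-1}s^{-1/2}\,\d s\leq\frac{4}{1-2\gamma}\,t^{-1/2}.
\]
The expected number of paths of length $n$ from $(o,t)$ is thus at most $(C\lambda)^nt^{-1/2}$ for some $C=C(d,\gamma,\rho)$, and again $\lambda_c>0$.

For necessity, assume that $\lambda_c>0$ and that $\rho$ is not identically zero. By Theorem~\ref{thm:main}(ii) and Remark~\ref{rem:main}(a), there are $\lambda>0$ and a monotone $\lambda$-barrier $\psi$ with $D(\psi)<\infty$. Fix $K>D(\psi)/\omega_d$, and $r_0\in(0,K]$ with $\rho(r_0)>0$. Let $s\leq1/2$ and $r=K/s$. Monotonicity gives $D(\psi)\geq\omega_dsr\,\psi(s,s,r)$, so $\psi(s,t,r)<1$ for all $t\geq s$. At these arguments, the barrier inequality therefore holds without the truncation at one.

Take $\x=(x,s)$ and $\y=(y,t)$ with $t\geq s$ and $|x-y|^d=r$. For $u>t$, the ball $\{z:|z-y|^d\leq r_0t^{-\gamma}u^{\gamma-1}\}$ has radius at most $|x-y|$. So at least a fraction $2^{-d}$ of it lies within distance $|x-y|$ of $x$. For $z$ in that part, the point $\z=(z,u)$ satisfies $\psi(\z,\y)\geq\rho(r_0)$ and $\psi(\x,\z)\geq\psi(s,u,r)$. With $\varepsilon=2^{-d}\omega_d\lambda r_0\rho(r_0)$, we obtain
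\[
t^\gamma\psi(s,t,r)\geq\varepsilon I(t)\quad\text{for }t\in[s,1),\qquad\text{where }I(t)=\int_t^1u^{\gamma-1}\psi(s,u,r)\,\d u .
\]
In particular $-tI'(t)\geq\varepsilon I(t)$ almost everywhere, so $t^\varepsilon I(t)$ is non-increasing on $[s,1)$. Also $I(1/2)\geq\rho(s^\gamma r)/2$, because $\psi\geq\varphi$. Therefore
\[
s^\gamma\geq\varepsilon I(s)\geq\varepsilon(2s)^{-\varepsilon}I(1/2)\geq\frac\varepsilon2\,(2s)^{-\varepsilon}\rho(Ks^{\gamma-1}).
\]
Since $\varepsilon$ and $K$ do not depend on $s$, letting $s\downarrow0$ shows that $\rho(R)=O(R^{-(\gamma+\varepsilon)/(1-\gamma)})$ as $R\to\infty$.
\end{proof}

\end{document}
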